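\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}_2}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\OO}{\mathbb O}

\title{Fourier--Jacobi models for $p$-adic $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

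\begin{document}
\maketitle

\begin{abstract}
We prove that Fourier--Jacobi models for the $p$-adic group $G_2$ are unique, as conjectured by Liu and Zhang, and we establish a Gan--Gross--Prasad branching law for these models on tempered $L$-packets.
\end{abstract}

\section*{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$, and let $G$ be the automorphism group of the octonion algebra $\OO$ over $F$. This is the split group of type $G_2$. The stabilizer of a non-zero octonion of square zero is a semidirect product
\[
J=\SL_2\ltimes U,
\]
where $U$ is three-step nilpotent and has a three-dimensional Heisenberg quotient. Let $\rho$ be a Weil representation attached to this quotient. For an irreducible representation $\pi$ of $G$ and an irreducible genuine representation $\sigma$ of the metaplectic group $\Mp$, put
\[
m(\pi,\sigma)=\dim\Hom_J(\pi,\rho\otimes\sigma).
\]
This number counts the Fourier--Jacobi models of $\pi$.

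\smallskip
For symplectic groups the analogous multiplicity is at most one \cite{Su,GGP}, and root numbers decide when it is non-zero on a tempered $L$-packet \cite{GGP,At}. For $G_2$, Liu and Zhang \cite{LZ} conjectured uniqueness and proved an analogue over finite fields for certain $\sigma$. Over $F$, Gan and Savin \cite[\S 11]{GS1} obtained the bound for generic tempered $\pi$ and certain principal series $\sigma$. We prove that $m(\pi,\sigma)\le 1$ for all $\pi$ and $\sigma$, in every residual characteristic. We also prove that a product of tempered $L$-packets of $G$ and $\Mp$ contains exactly one pair with $m(\pi,\sigma)=1$, and we identify that pair by root numbers. The precise statement is Theorem \ref{thm_main}.

\smallskip
The method is the period ping-pong of Gan and Savin \cite{GS1}, combined with Jacquet functors in the way Baki\'c and Savin do in \cite{BS}. A period is moved across a dual pair by computing twisted coinvariants of the minimal representation, and the resulting chain of inequalities is then shown to close up. Exceptional correspondences have been used to prove multiplicity one results for symmetric spaces in \cite{KS,BGS}. Here we use the pair $G_2\times\PGSp_6$ in $E_7$. Our main observation is that the Fourier--Jacobi module of $\pi^\vee$ is isomorphic to a Fourier--Jacobi module of the big theta lift $\Theta(\pi)$. This refines the transfer of Whittaker models in \cite{GS1}; related global periods were studied by Ginzburg and Jiang \cite{GJ}.

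The branching law for $\Sp_6$ applies to the irreducible quotient $\theta(\pi)$, and it gives a lower bound for $m(\pi,\sigma)$. For discrete series we close the chain by proving that $\Theta(\pi)$ is irreducible. For other tempered representations we close it by Mackey theory on $G$. Mackey theory also handles the non-tempered representations; there we borrow from M\oe glin and Waldspurger \cite{MW} the idea of reducing along whichever of $\pi$ and $\sigma$ gives no boundary terms. The theorems on $L$-packets that we quote rest on Arthur's classification \cite{Ar}, and hence so does ours.

\smallskip
Here is the simplest case of the result. Let $\pi$ be a supercuspidal representation whose parameter remains irreducible in the seven-dimensional representation of $G_2(\mathbb C)$, and call this representation $\phi_7$. Let $\{\sigma^+,\sigma^-\}$ be a discrete series packet of $\Mp$ with parameter $\phi'$. Then $\pi$ has a Fourier--Jacobi model with respect to $\sigma^\epsilon$ exactly when
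\[
\epsilon=\epsilon(\tfrac12,\phi_7\otimes\phi')\,\epsilon(\tfrac12,\phi').
\]

\section{Preliminaries}

\subsection{Representations of $p$-adic groups}

All representations are smooth and complex. We write $r_P$ for the normalized Jacquet functor, $X_{V,\psi}$ for twisted coinvariants, and $\cind$ for unnormalized compact induction. For a representation $X$ of $G$ or $\GL_2$, the space of Whittaker coinvariants is $\Wh(X)$. Let $\nu$ be the absolute value of $F$. For a character $\chi$ of $F^\times$ we write $\re\chi=s$ if $|\chi|=\nu^s$.

Let $\tau$ be a representation of $\GL_2$ of finite length, with central character $\omega_\tau$. We let $e(\tau)$ be the multiset of characters $\chi_1$, as $\chi_1\otimes\chi_2$ runs over the constituents of its normalized Jacquet module. It is empty for supercuspidal $\tau$, and
\[
e(\st_\eta)=\{\eta\nu^{1/2}\},\qquad e(\eta\circ\det)=\{\eta\nu^{-1/2}\},\qquad e(\chi_1\times\chi_2)=\{\chi_1,\chi_2\}.
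\]
Here $\st_\eta$ is the Steinberg representation twisted by $\eta$.

\subsection{The group $G_2$}

Let $\alpha$ (short) and $\beta$ (long) be the simple roots of $G$, and let $U_a$ be the root group of a root $a$. Let $P=MN$ and $Q=LU$ be the standard maximal parabolic subgroups whose Levi factors contain $U_\alpha$ and $U_\beta$, respectively. A subspace of the trace zero octonions $\OO_0$ is \emph{null} if multiplication vanishes on it. Then $P$ and $Q$ are the stabilizers of a null plane and a null line.

We identify $M$ with $\GL_2$ by its action on the null plane, and $L$ with $\GL_2$ by its action on $U/[U,U]$. The modular characters are $\delta_P=|\det|^3$ and $\delta_Q=|\det|^5$. Normalized induction is denoted by $I_P$ and $I_Q$. For the principal series $I_P(\chi_1\times\chi_2)$, the inducing character takes the values $\chi_1/\chi_2$ and $\chi_2$ on $\alpha^\vee$ and $\beta^\vee$.

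We need two facts due to Mui\'c \cite{Mu}; see also \cite[\S 3]{GS1}.
\begin{enumerate}[(M1)]
\item The Langlands quotient of $I_P(\st_{\nu^{3/2}})$ is a constituent of $I_Q(|\det|^{5/2})$.
\item Both $I_P(|\det|^{1/2})$ and $I_Q(|\det|^{1/2})$ have length three, and they have two constituents in common. The remaining constituent of $I_P(|\det|^{1/2})$ is a non-generic discrete series representation.
\end{enumerate}

Put $U(3)=U_{3\alpha+\beta}U_{3\alpha+2\beta}$. Then $U/U(3)$ is a Heisenberg group with center $U_{2\alpha+\beta}$. The group $J=[L,L]\,U$ is the stabilizer of a vector $y_0\in\OO_0$ of weight $2\alpha+\beta$. We identify the torus $T=\beta^\vee(F^\times)$ of $J$ with $F^\times$. Its weights are as follows.
\[
\begin{array}{c|cccccc}
\text{root}&\alpha&\beta&\alpha+\beta&2\alpha+\beta&3\alpha+\beta&3\alpha+2\beta\\ \hline
\text{weight}&-1&2&1&0&-1&1
\end{array}
\]

\subsection{Fourier--Jacobi functors}\label{subs_FJ}

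Let $\rho$ be a Weil representation of $\Mp\ltimes U/U(3)$. The choice of its central character does not matter, because $L$ permutes the choices transitively. For a representation $X$ of $G$ put
\[
\FJ(X)=(X\otimes\rho^\vee)_U .
\]
This is an exact functor to genuine representations of $\Mp$. By the Stone--von Neumann theorem, $m(X,\sigma)=\dim\Hom_{\Mp}(\FJ(X),\sigma)$. From now on $\sigma$ always denotes an irreducible genuine representation of $\Mp$.

We realize $\rho^\vee$ on $C_c^\infty(F)$. The group $U_\alpha$ acts by translations, and $U_{\alpha+\beta}$ acts by multiplication by additive characters. An element $b\in U_\beta\cong F$ acts by multiplication by $\psi_0(bx^2)$, for a non-trivial character $\psi_0$. The cover of $T$ acts by $f(x)\mapsto\gamma(t)|t|^{1/2}f(tx)$, for a genuine unitary character $\gamma$.

Let $I(\chi)$ be the principal series of $\Mp$ obtained from $\gamma\chi$ by normalized induction. We call $\chi$ an \emph{exponent} of $\sigma$ if $\gamma\chi$ occurs in the normalized Jacquet module of $\sigma$. In that case $\sigma\subset I(\chi)$. The following facts are standard \cite{W1}.
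\begin{itemize}
\item The exponents of $I(\chi)$ are $\chi^{\pm1}$. It is irreducible unless $\chi^2=\nu^{\pm1}$, and then it has two inequivalent constituents. If $\sigma$ is a quotient of $I(\chi)$, then $\chi^{-1}$ is an exponent of $\sigma$.
\item A non-supercuspidal $\sigma$ has an exponent with $\re\chi\le 1/2$. All exponents of a tempered $\sigma$ satisfy $\re\chi\geq0$.
\item On $\Mp$, the representation $\rho^\vee$ is the sum of two irreducible representations. The even one has exponent $\nu^{-1/2}$, and the odd one is supercuspidal.
\item Let $\Gamma$ be the genuine part of $\cind_{U_\beta}^{\Mp}\psi_0$. Then $\dim\Hom(\Gamma,\sigma)\le1$.
\end{itemize}

Now let $N_1$ be the unipotent radical of the stabilizer of a line in $\Sp_6$. Its characters are parametrized by a four-dimensional symplectic space $(W,\omega)$. Fix a non-zero $v_0\in W$, with corresponding character $\psi_1$, and let $J'=\SL_2\ltimes U'$ be the stabilizer of $v_0$ in $\Sp(W)$. In \S\ref{subs_three} we fix an isomorphism $J/U(3)\cong J'$, and we use it to transport $\rho$. For a representation $Y$ of $\Sp_6$ put
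\[
\FJ'(Y)=(Y_{N_1,\psi_1}\otimes\rho^\vee)_{U'},\qquad m'(Y,\sigma)=\dim\Hom_{\Mp}(\FJ'(Y),\sigma).
\]
This is the Fourier--Jacobi multiplicity of \cite{GGP} for the pair $(Y,\sigma^\vee)$. We apply the same notation to representations of $\PGSp_6$ by pulling them back to $\Sp_6$. For a representation $Y$ of $\Sp_2=\SL_2$ we put $m'(Y,\sigma)=\dim\Hom_{\Mp}(Y\otimes\rho^\vee,\sigma)$. This is at most one for irreducible $Y$, by \cite{Su}.

\subsection{Minimal representations and theta correspondence}

Let $H$ be the split adjoint group of type $E_7$, and let $\Pi$ be its minimal representation \cite{GS05}. The group $H$ contains the dual pair $G\times G'$ with $G'=\PGSp_6$. For $\pi\in\Irr(G)$ put $\Theta(\pi)=(\Pi\otimes\pi^\vee)_G$, and let $\theta(\pi)$ be its maximal semisimple quotient. In the same way the minimal representation of $E_6$ gives a representation $\Theta_6(\pi)$ of $\PGL_3\rtimes\mathbb Z/2\mathbb Z$.

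\begin{thm}[Gan--Savin \cite{GS1}]\label{thm_GS}
The representations $\Theta(\pi)$ and $\Theta_6(\pi)$ have finite length, and their maximal semisimple quotients are irreducible or zero. If $\theta(\pi_1)\cong\theta(\pi_2)\neq0$, then $\pi_1\cong\pi_2$. If $\pi$ is tempered, then so is $\theta(\pi)$.
\end{thm}

As in \cite{BS}, complex conjugation allows us to pass to duals.

\begin{lem}\label{lem_dual}
If $\pi$ is tempered, then $\Theta(\pi^\vee)\cong\Theta(\pi)$.
\end{lem}
\begin{proof}
We have $\bar\Pi\cong\Pi$ and $\bar\pi\cong\pi^\vee$, so the two lifts are complex conjugates. We may therefore assume that both are non-zero. Since $\theta(\pi)$ is tempered, $\theta(\pi^\vee)\cong\theta(\pi)^\vee$. Irreducible representations of $\PGSp_6$ are self-dual \cite{RV}. Thus $\pi^\vee\cong\pi$ by Theorem \ref{thm_GS}.
\end{proof}

\subsection{$L$-packets}

All root numbers are taken at $1/2$. To a tempered parameter $\phi':WD_F\to\SL_2(\mathbb C)$, Waldspurger \cite{W1} attaches a packet $\Pi_{\phi'}$ of $\Mp$. We use the parametrization determined by $\psi_0$, in which $I(\chi)$ has parameter $\chi\oplus\chi^{-1}$. The packet contains exactly one quotient of $\Gamma$, denoted by $\sigma^+$. If $\phi'$ is irreducible, it has one more member $\sigma^-$.

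The next theorem is due to Atobe \cite{At}, together with the reduction to equal rank in \cite[Theorem 19.1]{GGP}.

\begin{thm}\label{thm_GGP}
Let $n=1$ or $3$, and let $\phi_0$ and $\phi'$ be tempered parameters of $\Sp_{2n}$ and $\Mp$. Then
\[
\sum_{Y\in\Pi_{\phi_0}}\ \sum_{\sigma\in\Pi_{\phi'}}m'(Y,\sigma)=1 .
\]
The non-zero term has $\sigma=\sigma^\epsilon$ with $\epsilon=\epsilon(\phi_0\otimes\phi')\epsilon(\phi')$. Its first member $Y(\phi_0,\phi')$ corresponds, in the Whittaker normalization of \cite{GGP}, to the character
\[
b\mapsto\epsilon(\phi_0^b\otimes\phi')\cdot\det(\phi_0^b)(-1)
\]
of the component group of $\phi_0$. Here $\phi_0^b$ is the $(-1)$-eigenspace of $b$.
\end{thm}

Gan and Savin \cite{GS2} partition the tempered representations of $G$ into packets $\Pi_\phi$, indexed by tempered parameters $\phi:WD_F\to G_2(\mathbb C)$. If $\phi$ is discrete, then $\Pi_\phi$ consists of discrete series representations. Otherwise
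\begin{equation}\label{eq_packet}
\bigoplus_{\pi\in\Pi_\phi}\pi\cong I_R(\tau)
\end{equation}
for some $R\in\{P,Q\}$ and some irreducible tempered $\tau$. Let $\phi_7$ be the composite of $\phi$ with $G_2(\mathbb C)\subset\mathrm{SO}_7(\mathbb C)$. We record their results in the form we need.

\begin{lem}\label{lem_packets}
For tempered $\phi$, the pull-back of $\bigoplus_{\pi\in\Pi_\phi}\theta(\pi)$ to $\Sp_6$ is $\bigoplus_{Y\in\Pi_{\phi_7}}Y$.
\end{lem}
\begin{proof}
By the main theorem of \cite{GS2} and by \cite{AP}, each non-zero $\theta(\pi)$ pulls back to the multiplicity-free sum over one $G'$-orbit in $\Pi_{\phi_7}$. We must see that every orbit occurs once. If $\phi_7$ is a discrete parameter, this is proved in \cite{GS2}: the map $\theta$ is a bijection from $\Pi_\phi$ onto one of Xu's packets \cite{Xu}, and such a packet has one member above each orbit.

Assume that $\phi_7$ is not discrete. By \cite{Xu}, the number of orbits is the order of the $2$-group $\pi_0(C/\{\pm1\})$, where $C$ is the centralizer of $\phi$ in $\Spin_7(\mathbb C)$. Consider the $\phi$-fixed unit vectors in the spin representation, taken up to sign. They form a connected variety. Every $C$-orbit on it is open, because $\Spin_7(\mathbb C)$ is transitive on all unit vectors and $\phi$ is semisimple. So $C/\{\pm1\}$ acts transitively, and one stabilizer is the centralizer of $\phi$ in $G_2(\mathbb C)$. Hence the component group $S_\phi$ of $\phi$ maps onto $\pi_0(C/\{\pm1\})$.

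If $\phi$ is not discrete, then $|S_\phi|\le2$. If $\phi$ is discrete, then it factors through $\SL_3(\mathbb C)$, and $S_\phi$ is cyclic of order three or symmetric of order six. So there is one orbit if $|S_\phi|$ is odd, and there are at most two if it is even. The explicit lifts in \cite{GS1} show which members have $\theta(\pi)\ne0$. They are the generic member and, if $|S_\phi|$ is even, one non-generic member. Their lifts are generic and non-generic, respectively, so they give different orbits.
\end{proof}

\section{Parabolic subgroups}

In this section we match the group $J$ with the Jacobi group $J'$, and we describe the orbit on which they both act.

\subsection{Three-step parabolic}\label{subs_three}

Let $y\in\OO_0$ be non-zero with $y^2=0$. Left multiplication by $y$ is skew-adjoint for the norm form, and its kernel and image are both equal to $y\OO$. Therefore
\[
\omega_y(x,z)=(yx,z)
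\]
is a symplectic form on the four-dimensional space $W_y=\OO/y\OO$. Let $\bar 1\in W_y$ be the image of $1$.

\begin{lem}\label{lem_Jacobi}
The action of $J$ on $W_{y_0}$ identifies $J/U(3)$ with the stabilizer of $\bar1$ in $\Sp(W_{y_0})$.
\end{lem}
\begin{proof}
The group $J$ preserves $\omega_{y_0}$ and $\bar 1$. The weights of $W_{y_0}$ are $0$, $-\alpha$, $-\alpha-\beta$ and $-2\alpha-\beta$. It follows that $U(3)$ acts trivially, and that $\SL_2$ acts on the two middle weights by its standard representation. The root group $U_{2\alpha+\beta}$ adds to the lowest weight vector a multiple of the weight zero vector of $\OO_0$. That vector is invertible, so it is non-zero in $W_{y_0}$. Thus the center of $U/U(3)$ acts faithfully, and hence so does $J/U(3)$. The stabilizer of $\bar1$ is connected of dimension six, and the lemma follows.
\end{proof}

Fix an isometry $\xi_0:W_{y_0}\to W$ with $\xi_0(\bar1)=v_0$. It gives the isomorphism $J/U(3)\cong J'$ used in \S\ref{subs_FJ}.

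\subsection{Heisenberg parabolic}

Let $\mathcal N_1$ be the Heisenberg unipotent radical in $H$ that contains $N_1$. The two groups have the same center $Z$. The derived group of the Levi factor is of type $D_6$, and it acts on the characters of $\mathcal N_1$ by a half-spin representation.

Under $G\times\Sp(W)$ the twelve-dimensional quadratic space is $\OO_0\oplus V_5$, where $\Sp(W)=\Spin(V_5)$. The half-spin representation is $\Hom(\OO,W)$. Clifford multiplication by $y\in\OO_0$ is, up to a scalar, composition with left multiplication by $y$. The character $\xi\in\Hom(\OO,W)$ restricts on $N_1$ to the character $\xi(1)$.

Let $\Omega\subset\Hom(\OO,W)$ be the cone of non-zero pure spinors, and put
\[
\Omega_1=\{\xi\in\Omega:\ \xi(1)=v_0\}.
\]

\begin{lem}\label{lem_orbit}
The surjective maps in $\Omega_1$ form the $G$-orbit of $\xi_0$, and the stabilizer of $\xi_0$ is $U(3)$. Every other element of $\Omega_1$ has isotropic image.
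\end{lem}
\begin{proof}
The annihilator of a pure spinor $\xi$ is a six-dimensional isotropic subspace of $\OO_0\oplus V_5$. It therefore contains a non-zero $y\in\OO_0$, and $y^2=0$. The spinors killed by $y$ form the half-spin representation $\Hom(W_y,W)$ of the ten-dimensional space $y^\perp/Fy$. Purity is the same condition for both quadratic spaces.

In dimension ten the pure spinors are the zeros of an equivariant quadratic map to the vector representation. Under $\Sp(W_y)\times\Sp(W)$ the vector representation is a sum of two five-dimensional representations. Each of them occurs once in $\mathrm{Sym}^2\Hom(W_y,W)$. So the equations say that $\xi^*\omega$ is a multiple of $\omega_y$, and that the same holds for the transpose of $\xi$. In particular $\xi_0$ is pure.

Now let $\xi\in\Omega_1$, and write $\xi^*\omega=c\,\omega_y$. If $c=0$, the image of $\xi$ is isotropic. Otherwise we rescale $y$ so that $c=1$. Then $\xi:W_y\to W$ is an isometry. Since $G$ is transitive on non-zero octonions of square zero, we can move $y$ to $y_0$. By Lemma \ref{lem_Jacobi} we can then move $\xi$ to $\xi_0$.

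Finally, an element of $G$ that fixes $\xi_0$ fixes the form $\xi_0^*\omega=\omega_{y_0}$ on $\OO$. So it fixes $y_0$, and it lies in $U(3)$ by Lemma \ref{lem_Jacobi}.
\end{proof}

\section{Jacquet modules}

\subsection{The Fourier--Jacobi period of the minimal representation}

\begin{prop}\label{prop_transfer}
For every $\pi\in\Irr(G)$ there is an isomorphism of $\Mp$-modules
\[
\FJ'(\Theta(\pi))\cong\FJ(\pi^\vee).
\]
\end{prop}
\begin{proof}
By \cite[Theorem 6.1]{MS} there is an exact sequence
\[
0\to C_c^\infty(\Omega)\to\Pi_Z\to\Pi_{\mathcal N_1}\to0 .
\]
Here $\mathcal N_1$ acts at the point $\xi$ by the character $\xi$, and $G\times\Sp(W)$ acts geometrically on $C_c^\infty(\Omega)$. Since $\psi_1$ is non-trivial, $\Pi_{N_1,\psi_1}\cong C_c^\infty(\Omega_1)$.

By Lemma \ref{lem_orbit}, the open orbit in $\Omega_1$ gives a submodule $C_c^\infty(G/U(3))$. If $j\in J$ corresponds to $j'\in J'$, then $\xi_0\circ j=j'\circ\xi_0$. So $J'$ acts on this submodule by right translations.

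A point outside the open orbit has isotropic image containing $v_0$. Its image therefore lies in $v_0^\perp$. The center of $U'$ consists of the transvections along $v_0$, so it fixes every such point. It thus acts trivially on the quotient, which consequently contributes nothing to $\FJ'$. We obtain
\[
\FJ'(\Pi)\cong(C_c^\infty(G)\otimes\rho^\vee)_U ,
\]
with $J$ acting on the right. Now tensor with $\pi^\vee$ and take $G$-coinvariants.
\end{proof}

\subsection{Maximal parabolic subgroups of $\PGSp_6$}

For $k=1,2,3$ let $P_k=M_kN_k\subset G'$ be the stabilizer of a $k$-dimensional isotropic space, and let $\lambda_k$ be the corresponding fundamental coweight. It defines a parabolic subgroup of $H$, with unipotent radical $\mathcal N_k$ and Levi factor of type $D_6$, $D_5\times A_1$ or $E_6$, respectively. We have $\delta_{P_k}^{1/2}(\lambda_k(t))=|t|^{d_k}$, where $(d_1,d_2,d_3)=(3,5,3)$.

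The \emph{$k$-exponents} of a representation $Y$ of $G'$ are the real parts of the characters by which $\lambda_k$ acts on the constituents of $r_{P_k}(Y)$.

\begin{prop}\label{prop_exponents}
Let $\pi$ be a discrete series representation of $G$. The $1$-exponents and $2$-exponents of $\Theta(\pi)$ are positive, and its $3$-exponents are non-negative. The summand of $r_{P_3}(\Theta(\pi))$ with exponent zero is a quotient of the $\PGL_3$-module $\Theta_6(\pi)$.
\end{prop}
\begin{proof}
We have $r_{P_k}(\Theta(\pi))=(r_{P_k}(\Pi)\otimes\pi^\vee)_G$. The modules $\Pi_{N_k}$ are described in \cite[Theorem 5.3]{MS} and \cite[\S 13]{GS1}. They have filtrations with the following subquotients.
\begin{enumerate}[(a)]
\item The Jacquet module $\Pi_{\mathcal N_k}$.
\item Two pieces supported on the characters of $\mathcal N_k$ that lie in the minimal orbit and are trivial on $N_k$. Such a character is a tuple of elements of $\OO_0$ spanning a null plane or a null line. The fibers are one-dimensional.
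\item For $k=2$, a piece supported on non-trivial characters of the center $F^3\oplus\OO_0$ of $\mathcal N_2$. These characters are given by the non-zero $y\in\OO_0$ with $y^2=0$. The fibers are Weil representations of $\SL_2\times\mathrm{SO}_4$.
\end{enumerate}
We need only the action of $\lambda_k$ on each piece.

The Satake parameter of $\Pi$ is the dominant weight obtained by subtracting $\varpi_4$ from the half sum of positive roots. Here $\varpi_4$ is the fundamental weight of the branch node. So every unnormalized exponent of $\Pi$ is $\varpi_4$ plus a non-negative combination of simple roots. The numbers $\langle\varpi_4,\lambda_k\rangle$ are $4,6,3$. Hence (a) gives positive exponents for $k=1,2$. For $k=3$, the module $\Pi_{\mathcal N_3}$ is the sum of the minimal representation of $E_6$ twisted by $|t|^3$ and the character $|t|^6$ \cite[Theorem 1.1]{MS}. This accounts for $\Theta_6(\pi)$.

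Each remaining piece is, as a $G$-module, of the form $I_R(A)$ with $R=P$ or $Q$. Its contribution is the space of Levi coinvariants of $A\otimes r_R(\pi^\vee)$. Let $z_R(t)$ be the scalar matrix $t$ in the Levi factor. Then $\delta_R^{1/2}(z_R(t))$ is $|t|^3$ for $P$ and $|t|^5$ for $Q$. By Casselman's criterion, $z_R$ has positive exponents on $r_R(\pi^\vee)$.

In each case a product $\lambda_k(t^a)z_R(t)$ with $a>0$ fixes the characters over which $A$ lies, and it acts on the fibers by a scalar. We claim that the absolute values of these scalars are as follows.
\[
\begin{array}{c|c|c|c}
\text{piece}&\text{element}&\text{on the fiber}&\text{on $A$, after normalizing}\\ \hline
\text{(b), plane}&\lambda_k(t)z_P(t)&|t|^{d_k+3}&1\\
\text{(b), line}&\lambda_k(t^2)z_Q(t)&|t|^{2d_k+6}&|t|\\
\text{(c)}&\lambda_2(t)z_Q(t)&|t|^{10}&1
\end{array}
\]
On the coinvariants, $\lambda_k(t^a)$ then acts as this last scalar times the action of $z_R(t)$ on $r_R(\pi^\vee)$. So the claim gives positive exponents, and it proves the proposition.

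For $k=1,3$ the claim is contained in \cite[Theorems 1.1 and 6.1]{MS}: the element $\lambda_k(t)$ acts geometrically with a twist by $|t|^6$, and $G$ acts geometrically.

For $k=2$ we use the following fact. If $a$ is a root of $H$, then the twisted coinvariants of $\Pi$ under the root group of $a$ form a Weil representation \cite{GS05}. Its symplectic space is spanned by the roots $b$ with $\langle b,a^\vee\rangle=1$. The fiber over a character supported on $a$ is a quotient of the coinvariants of this Weil representation under an isotropic subspace $\mathfrak l$. A torus element that is trivial on $a$ and on $\mathfrak l^\perp/\mathfrak l$ acts on these coinvariants by a scalar of absolute value $|\det_{\mathfrak l}|^{1/2}$.

In case (c), the space $\mathfrak l$ has an eight-dimensional part in the center of $\mathcal N_2$ and a four-dimensional part coming from $N_2$. The coweight $\lambda_2$ has weights $2$ and $1$ on them, and $z_Q$ has determinant one on each. The determinant is $t^{20}$, as claimed.

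In case (b), the abelianization of $\mathcal N_2$ is $F^2$ tensored with a half-spin representation of $\Spin_{10}\supset G$. The stabilizer in $\Spin_{10}$ of a pure spinor is perfect. So if $\lambda_2(t)g$ fixes the character and $g\in\Spin_{10}$, then its action on the fiber depends only on $t$. We may take the character to be supported on a root $a$. Then $\mathfrak l$ is Lagrangian, and it is spanned by eleven roots of degree one and five of degree two.

Let $\zeta$ be the cocharacter of $\Spin_{10}$ that is central in the Levi factor of type $A_4$ attached to $a$ and has weight $5$ on $a$. Its weights on $\mathfrak l$ are $5$ (once), $1$ (ten times) and $2$ (five times). Therefore $\lambda_2(t^5)\zeta(t)^{-1}$ has determinant $t^{105-25}$ on $\mathfrak l$. It acts on the fiber with absolute value $|t^5|^8$, and $8=d_2+3$.
\end{proof}

\subsection{The Jacquet module of $\FJ(X)$}

In the next two computations we use an elementary formula. Let $V_0\subset V_1$ be unipotent groups normalized by $T$, and let $d$ be the sum of the weights of $T$ on $V_1/V_0$. Then
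\begin{equation}\label{eq_coinv}
(\cind_{TV_0}^{TV_1}Y)_{V_1}\cong Y_{V_0}\otimes\nu^d .
\end{equation}
The following lemma is a form of the computation in \cite[\S 11]{GS1}.

\begin{lem}\label{lem_A}
Let $X$ be a representation of $G$. The normalized Jacquet module of $\FJ(X)$, twisted by $\gamma^{-1}$, has a submodule $C_c^\infty(F^\times)\otimes\Wh(X)$ with quotient $\Wh(r_P(X))\otimes\nu^{1/2}$. Here $T$ acts on $C_c^\infty(F^\times)$ by translation, and on $r_P(X)$ as the center of $M$.
\end{lem}
\begin{proof}
Let $\psi$ be the central character of $\rho$ on $U_{2\alpha+\beta}$. We extend it trivially on all other root groups that occur below. On $TU_\beta U$, the representation $\rho^\vee$ is compactly induced from the character $\gamma\nu^{1/2}\psi^{-1}$ of $TN$. By \eqref{eq_coinv}, the module in the lemma is $X_{N,\psi}\otimes\nu^{-3/2}$.

Put $N_0=U_\beta U_{\alpha+\beta}U_{2\alpha+\beta}U_{3\alpha+2\beta}$, so that $N=N_0U_{3\alpha+\beta}$, and put $N^*=N_0U_{-\alpha}$. The groups $U_{3\alpha+\beta}$ and $U_{-\alpha}$ act on $X_{N_0,\psi}$ as opposite Lagrangian subgroups of a Heisenberg group. Their weights are $-1$ and $1$. The Stone--von Neumann theorem gives $X_{N,\psi}\cong X_{N^*,\psi}\otimes\nu^{-1}$. So our module is $X_{N^*,\psi}\otimes\nu^{-5/2}$.

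Now $N^*U_{-3\alpha-\beta}$ is a maximal unipotent subgroup of $G$. Its simple roots are $2\alpha+\beta$ and $-3\alpha-\beta$, and its highest root is $\beta$. The torus $T$ acts simply transitively on the non-trivial characters of $U_{-3\alpha-\beta}$. These characters give the submodule $C_c^\infty(F^\times)\otimes\Wh(X)$. The trivial character gives $\Wh(r_P(X))\otimes\delta_P^{1/2}\nu^{-5/2}$, and $\delta_P^{1/2}=\nu^3$ on the center of $M$.
\end{proof}

For $X$ of finite length, let $\mathcal B(X)$ be the multiset of characters $\omega_\tau\nu^{1/2}$, as $\tau$ runs over the generic constituents of $r_P(X)$. It is additive in exact sequences. If $\Wh(X)=0$, it is the multiset of exponents of $\FJ(X)$.

\begin{cor}\label{cor_A}
Let $\pi\in\Irr(G)$. If $\sigma$ has an exponent $\chi\notin\mathcal B(\pi)$, then $m(\pi,\sigma)\le\dim\Wh(\pi)\le1$.
\end{cor}
\begin{proof}
Embed $\sigma$ in $I(\chi)$, and apply Frobenius reciprocity and Lemma \ref{lem_A}.
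\end{proof}

\subsection{Induced representations}

\begin{lem}\label{lem_B}
Let $\tau$ be an irreducible representation or a principal series representation of $\GL_2$.
\begin{enumerate}[(i)]
\item $\FJ(I_Q(\tau))$ has the submodule $\tau|_{\SL_2}\otimes\rho^\vee$. The quotient has a filtration with subquotients $I(w\nu^{1/2})$, for $w\in e(\tau)$.
\item $\FJ(I_P(\tau))$ has the submodule $\Wh(\tau)\otimes\Gamma$. The quotient has a filtration with subquotients $I(w\nu^{1/2})$, for $w\in e(\tau)$ and, if $\tau$ is generic, for $w=\omega_\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
The conjugates of $Q$ and $P$ that contain the maximal torus are indexed by the short and the long roots, respectively. The conjugate $R_a$ contains $U_b$ exactly when $\langle b,a^\vee\rangle\ge0$. By the Bruhat decomposition, the $J$-orbits on the two flag varieties are represented by
\[
a=2\alpha+\beta,\ \alpha+\beta,\ -\alpha,\ -2\alpha-\beta\qquad\text{and}\qquad a=3\alpha+2\beta,\ \beta,\ -3\alpha-\beta .
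\]
The last orbit in each list is open.

For $a=2\alpha+\beta$, $\alpha+\beta$ and $3\alpha+2\beta$, the group $U_{2\alpha+\beta}$ lies in the unipotent radical of $R_a$. These orbits contribute nothing. For $a=-2\alpha-\beta$ the stabilizer in $J$ is $\SL_2$, and the contribution is $\tau\otimes\rho^\vee$.

In the other three cases the stabilizer is $TU_\beta(U\cap R_a)$, and $U_\beta$ acts trivially on $\tau$. By \eqref{eq_coinv}, the contribution is obtained by unnormalized induction from the Borel subgroup of $\Mp$, applied to
\[
(\tau\otimes\rho^\vee)_{U\cap R_a}\otimes\delta_{R_a}^{1/2}\nu^d .
\]
The data are as follows, with $w$ running over $e(\tau)$.
\[
\begin{array}{c|c|c|c|c}
a&U\cap R_a&\delta_{R_a}^{1/2}|_T&d&\text{coinvariants of }\tau\\ \hline
-\alpha&U_{\alpha+\beta}U_{3\alpha+2\beta}&\nu^{5/2}&-2&w\nu^{1/2}\\
\beta&U_{\alpha+\beta}U_{2\alpha+\beta}U_{3\alpha+2\beta}&\nu^3&-2&\Wh(\tau)\otimes\omega_\tau\\
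-3\alpha-\beta&U_{\alpha+\beta}&\nu^{3/2}&-1&w\nu^{1/2}
\end{array}
\]
In the three rows, the root group lying in the Levi factor of $R_a$ is $U_{3\alpha+2\beta}$, $U_{2\alpha+\beta}$ and $U_{\alpha+\beta}$, respectively. The element $t\in T$ becomes $\mathrm{diag}(t,1)$, the scalar matrix $t$, and $\mathrm{diag}(t,1)$.

In the first two rows $U_{\alpha+\beta}$ acts trivially on $\tau$. So $\rho^\vee$ contributes only through evaluation at $0$, which is the character $\gamma\nu^{1/2}$. In the third row we filter $\rho^\vee$ by $C_c^\infty(F^\times)\subset C_c^\infty(F)$. On the submodule the coinvariants have fiber $\Wh(\tau)$ at each $x\neq0$, and $T$ permutes these points simply transitively. After induction this gives $\Wh(\tau)\otimes\Gamma$. The quotient is again evaluation at $0$, and the table records its contribution. In every row the powers of $\nu$ add up to $3/2$, which is $1/2$ after normalizing the induction.
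\end{proof}

In particular, in the Grothendieck group,
\begin{equation}\label{eq_degenerate}
\FJ(I_P(\eta\circ\det))=I(\eta),\qquad\FJ(I_Q(\eta\circ\det))=\rho^\vee+I(\eta).
\end{equation}
For $X=I_R(\tau)$, let $\mathcal A(X)$ be the set of characters $w^{-1}\nu^{-1/2}$, with $w$ as in Lemma \ref{lem_B}. It depends on the inducing data.

\begin{cor}\label{cor_B}
Let $X=I_R(\tau)$. Assume that no exponent of $\sigma$ lies in $\mathcal A(X)$. Then $m(X,\sigma)\le\dim\Hom(\Gamma,\sigma)$ if $R=P$, and $m(X,\sigma)\le m'(\tau|_{\SL_2},\sigma)$ if $R=Q$.
\end{cor}
\begin{proof}
By the assumption, $\sigma$ is not a quotient of any of the representations $I(w\nu^{1/2})$. So restriction to the submodule in Lemma \ref{lem_B} is injective on homomorphisms to $\sigma$.
\end{proof}

\section{Multiplicity one and the branching law}

We can now prove the main theorem.

\begin{thm}\label{thm_main}
\begin{enumerate}[(i)]
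\item For every irreducible representation $\pi$ of $G_2$ and every irreducible genuine representation $\sigma$ of $\Mp$, we have $m(\pi,\sigma)\le1$.
\item If $\pi$ and $\sigma$ are tempered, then $m(\pi,\sigma)=m'(\theta(\pi),\sigma)$.
\item Let $\phi$ and $\phi'$ be tempered parameters of $G_2$ and $\Mp$. Then
\[
\sum_{\pi\in\Pi_\phi}\ \sum_{\sigma\in\Pi_{\phi'}}m(\pi,\sigma)=1 .
\]
In the non-zero term, $\sigma=\sigma^\epsilon$ with $\epsilon=\epsilon(\phi_7\otimes\phi')\epsilon(\phi')$, and $\pi$ is the unique member of $\Pi_\phi$ whose theta lift contains the representation $Y(\phi_7,\phi')$ of $\Sp_6$.
\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}[1)]
\item In \S\ref{subs_noncusp} we prove (i) when $\pi$ or $\sigma$ is not supercuspidal. This step does not use the theta correspondence.
\item In \S\ref{subs_irred} we show that $\Theta(\pi)=\theta(\pi)$ for discrete series $\pi$.
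\item In \S\ref{subs_temp} we play the ping-pong. This proves (ii) and (iii), and with them the remaining case of (i).
\end{enumerate}

\subsection{Non-cuspidal representations}\label{subs_noncusp}

\begin{lem}\label{lem_degenerate}
If $\pi$ is a constituent of $I_P(\eta\circ\det)$ or $I_Q(\eta\circ\det)$, then $m(\pi,\sigma)\le1$ for all $\sigma$.
\end{lem}
\begin{proof}
The two modules in \eqref{eq_degenerate} are multiplicity-free, with one exception. The even part $\sigma_0$ of $\rho^\vee$ occurs twice in $\FJ(I_Q(|\det|^{\pm1/2}))$. The two signs give the same constituents.

Now $\sigma_0$ occurs once in $\FJ(I_P(|\det|^{1/2}))=I(\nu^{1/2})$. It does not come from the discrete series constituent in (M2). Indeed, that constituent is not generic, so by Lemma \ref{lem_A} and Casselman's criterion all exponents of its Fourier--Jacobi module have real part greater than $1/2$. Thus the two common constituents in (M2) account for exactly one copy of $\sigma_0$. The third constituent of $I_Q(|\det|^{1/2})$ accounts for the other.
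\end{proof}

\begin{prop}\label{prop_sigma_nc}
If $\sigma$ is not supercuspidal, then $m(\pi,\sigma)\le1$ for all $\pi\in\Irr(G)$.
\end{prop}
\begin{proof}
Suppose first that $\pi$ is a discrete series representation. Then every element of $\mathcal B(\pi)$ has real part greater than $1/2$, while $\sigma$ has an exponent with real part at most $1/2$. So Corollary \ref{cor_A} applies. It also applies if $\pi$ is a constituent of $I_Q(\tau)$ with $\tau$ supercuspidal, since then $r_P(\pi)=0$.

By the Langlands classification, every other $\pi$ is a quotient of a representation $X$ in the following table. In the table $\re\omega_\tau\geq0$, $\re\eta\geq0$ and $\re\chi_1\ge\re\chi_2\ge0$, and $w$ runs over $\chi_1$, $\chi_2$ and $\chi_1\chi_2$.
\[
\begin{array}{l|l|l}
X&\mathcal A(X)&\mathcal B(X)\\ \hline
I_P(\tau),\ \tau\text{ supercuspidal}&\omega_\tau^{-1}\nu^{-1/2}&\omega_\tau^{\pm1}\nu^{1/2}\\
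I_Q(\st_\eta)&\eta^{-1}\nu^{-1}&\eta^{\pm1}\nu,\ \nu^{3/2}\\
I_P(\st_\eta)&\eta^{-1}\nu^{-1},\ \eta^{-2}\nu^{-1/2}&\eta^{\pm1}\nu,\ \eta^{\pm2}\nu^{1/2}\\
I_P(\chi_1\times\chi_2)&w^{-1}\nu^{-1/2}&w^{\pm1}\nu^{1/2}
\end{array}
\]
The first and last entries of the third column come from the geometric lemma. The other two are obtained from the last by removing
\[
\mathcal B(I_Q(\eta\circ\det))=\{\eta^{\pm1},\nu^{-1/2}\}\quad\text{or}\quad\mathcal B(I_P(\eta\circ\det))=\{\eta^{\pm1}\},
\]
which we read from \eqref{eq_degenerate}.

If no exponent of $\sigma$ lies in $\mathcal A(X)$, then $m(\pi,\sigma)\le m(X,\sigma)\le1$ by Corollary \ref{cor_B}. In the second row this uses that $\st_\eta$ is irreducible on $\SL_2$. If some exponent of $\sigma$ lies outside $\mathcal B(X)$, then Corollary \ref{cor_A} applies. So we may assume that $\mathcal A(X)$ meets $\mathcal B(X)$. We show that Lemma \ref{lem_degenerate} then applies to $\pi$.

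Comparing real parts, we see that the two sets are disjoint in the first two rows. In the third row they meet only if $\eta=\nu^{3/2}$, and then we use (M1).

In the last row, a common element gives $w'=w\nu$, where $w'$ is one of $\chi_1^{\pm1}$, $\chi_2^{\pm1}$, $(\chi_1\chi_2)^{\pm1}$. Since $\re w'\ge1$, the sign is positive. So one of $\chi_1/\chi_2$, $\chi_2$ and $\chi_1$ equals $\nu$. In particular $X$ is not tempered. It is a standard module, since unitary principal series of $\GL_2$ are irreducible, and $\pi$ is its only irreducible quotient.

If $\chi_1/\chi_2=\nu$, then $X$ maps onto some $I_P(\eta\circ\det)$. If $\chi_2=\nu$, then $X$ maps onto some $I_Q(\eta\circ\det)$. If $\chi_1=\nu$ and $\chi_1/\chi_2\ne\nu$, then $X\cong I_P(\chi_2\times\chi_1)$, and again $X$ maps onto some $I_Q(\eta\circ\det)$. In each case $\pi$ is a quotient of the degenerate principal series.
\end{proof}

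\begin{prop}\label{prop_pi_nc}
If $\sigma$ is supercuspidal and $\pi$ is not, then $m(\pi,\sigma)\le1$.
\end{prop}
\begin{proof}
The functor $\Hom_{\Mp}(\FJ(\,\cdot\,),\sigma)$ is exact. The representation $\pi$ is a constituent of $I_P(\tau)$ with $\tau$ irreducible, or of $I_Q(\tau)$ with $\tau$ irreducible and supercuspidal. Corollary \ref{cor_B} applies, since $\sigma$ has no exponents, and it settles the first case. In the second case $\tau|_{\SL_2}$ is the multiplicity-free sum over a tempered $L$-packet, so $m'(\tau|_{\SL_2},\sigma)\le1$ by Theorem \ref{thm_GGP}.
\end{proof}

\subsection{Irreducibility of theta lifts}\label{subs_irred}

The next argument follows the pattern used for classical dual pairs in \cite[Appendix C]{GI}.

\begin{prop}\label{prop_irred}
If $\pi$ is a discrete series representation of $G$, then $\Theta(\pi)=\theta(\pi)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_exponents} and Casselman's criterion, $\Theta(\pi)$ is tempered. Discrete series representations are projective and injective among tempered representations of finite length \cite[III.7]{W2}. So $\Theta(\pi)=D\oplus Y$, where $D$ is semisimple and no constituent of $Y$ is square-integrable. It suffices to show that $Y$ has length at most one.

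A constituent of $Y$ is a summand of a representation unitarily induced from a discrete series of a proper standard parabolic subgroup. It has $k$-exponent zero for every $P_k$ containing that subgroup. By Proposition \ref{prop_exponents} the subgroup is $P_3$.

Let $Y_0$ be the summand of $r_{P_3}(Y)$ with exponent zero. By the geometric lemma, its constituents are Weyl conjugates of the inducing discrete series. By Proposition \ref{prop_exponents}, it is a quotient of the $\PGL_3$-module $\Theta_6(\pi)$. Since its constituents are square-integrable, it is semisimple. By Theorem \ref{thm_GS}, it is therefore a quotient of the restriction of an irreducible representation of $\PGL_3\rtimes\mathbb Z/2\mathbb Z$.

It follows that $Y_0$ is multiplicity-free, with constituents among $\delta$ and $\delta^\vee$ for a single $\delta$. The representations of $G'$ induced from $\delta$ and $\delta^\vee$ are isomorphic. So by Frobenius reciprocity each constituent of $Y$ contributes a copy of $\delta$ to $Y_0$. There is thus at most one constituent.
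\end{proof}

\subsection{Tempered representations}\label{subs_temp}

Let $\pi$ be tempered. Since $\theta(\pi)$ is a quotient of $\Theta(\pi)$, Proposition \ref{prop_transfer} and Lemma \ref{lem_dual} give
\begin{equation}\label{eq_serve}
m'(\theta(\pi),\sigma)\le m'(\Theta(\pi),\sigma)=m(\pi,\sigma).
\end{equation}
We now sum over packets and return to the starting point.

\begin{lem}\label{lem_pp}
Let $\phi$ and $\phi'$ be tempered parameters. With all sums taken over $(\pi,\sigma)\in\Pi_\phi\times\Pi_{\phi'}$, we have
\[
1\stackrel{(1)}{=}\sum m'(\theta(\pi),\sigma)\stackrel{(2)}{\le}\sum m'(\Theta(\pi),\sigma)\stackrel{(3)}{=}\sum m(\pi,\sigma)\stackrel{(4)}{\le}1 .
\]
\end{lem}
\begin{proof}
The equality (1) follows from Lemma \ref{lem_packets} and Theorem \ref{thm_GGP} with $n=3$. The relations (2) and (3) are \eqref{eq_serve}. If $\phi$ is discrete, then (2) is an equality by Proposition \ref{prop_irred}, and this gives (4).

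If $\phi$ is not discrete, then by \eqref{eq_packet} the last sum is $\sum_\sigma m(I_R(\tau),\sigma)$, with $\tau$ tempered. The elements of $\mathcal A(I_R(\tau))$ have real part at most $-1/2$. None of them is an exponent of a tempered $\sigma$, so Corollary \ref{cor_B} applies. For $R=P$ it bounds the sum by $\sum_\sigma\dim\Hom(\Gamma,\sigma)=1$. For $R=Q$ it bounds the sum by $\sum_\sigma m'(\tau|_{\SL_2},\sigma)$, which is $1$ by Theorem \ref{thm_GGP} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
All the relations in Lemma \ref{lem_pp} are equalities. So \eqref{eq_serve} is an equality for each tempered pair, which is (ii). The sum in (iii) is therefore $1$. Its non-zero term is identified by (ii), Lemma \ref{lem_packets} and Theorem \ref{thm_GGP}. If $\pi$ and $\sigma$ are both supercuspidal, then they are tempered, and (i) follows from (iii). Propositions \ref{prop_sigma_nc} and \ref{prop_pi_nc} cover all other pairs.
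\end{proof}

\section{Explicit branching laws}

We finish with two packets for which the answer can be written without root numbers. Let $S_n$ be the $n$-dimensional irreducible representation of $\SL_2(\mathbb C)\subset WD_F$. For $\phi'=S_2$, the representation $\sigma^+$ is the odd part of $\rho^\vee$, and $\sigma^-$ is the square-integrable constituent of $I(\nu^{1/2})$.

Let $\{\pi_{\mathrm{gen}},\pi_{\mathrm{deg}},\pi_{\mathrm{sc}}\}$ be the packet whose parameter is trivial on $W_F$ and subregular on $\SL_2(\mathbb C)$. Here $\pi_{\mathrm{gen}}$ is generic, $\pi_{\mathrm{sc}}$ is supercuspidal, and $\theta(\pi_{\mathrm{deg}})=0$ \cite{GS1}.

\begin{prop}
Let $\phi'$ be a tempered parameter of $\Mp$.
\begin{enumerate}[(i)]
\item The Steinberg representation of $G$ has its model with respect to $\sigma^+$ if $\phi'\ne S_2$, and with respect to $\sigma^-$ if $\phi'=S_2$.
\item For the subregular packet, the pair with a model is $(\pi_{\mathrm{gen}},\sigma^+)$ if $\phi'\neq S_2$, and $(\pi_{\mathrm{sc}},\sigma^+)$ if $\phi'=S_2$.
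\end{enumerate}
\end{prop}
\begin{proof}
For a representation $V$ of $W_F$ with inertia invariants $V^I$, we have
\[
\epsilon(V\otimes S_n)=\epsilon(V)^n\det(-\mathrm{Frob}\,|\,V^I)^{n-1}.
\]
It follows that, for $n=3$ and $n=7$, the sign $\epsilon((S_n\oplus1)\otimes\phi')$ equals $-1$ exactly when $\phi'=S_2$. In (i) we have $\phi_7=S_7$, and Theorem \ref{thm_main} gives the claim.

In (ii) we have $\phi_7=S_3\oplus S_3\oplus1$. So $\epsilon(\phi_7\otimes\phi')\epsilon(\phi')$ is the square of a sign, and $\sigma=\sigma^+$. The component group of $\phi_7$ has order two. Its generator can be represented by an element $b$ with $\phi_7^b=S_3\oplus1$. The trivial character corresponds to the lift of $\pi_{\mathrm{gen}}$. By Lemma \ref{lem_packets}, the other character corresponds to the lift of $\pi_{\mathrm{sc}}$.
\end{proof}

\end{document}
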